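\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\XX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\core}{\mathrm{core}}
\newcommand{\padd}{\mathrm{padd}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\Large\bf On finite test theorems for induced subgraphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A finite test theorem says that if the recursively generated $\FF$-free graphs agree with a candidate class for finitely many generations, then they agree forever. Ding, Weber, and Xia proved such theorems for two special kinds of candidates. We prove one for every candidate defined by finitely many forbidden induced subgraphs, in each of their three settings: twin-free graphs that are connected, doubly connected, or irreducible and claw-free. If the forbidden graphs on the two sides have at most $c$ and $f$ vertices, then the number of generations needed in the worst case is $\Theta(cf)$, and in the first two settings it is $\frac23cf+O(c+f)$. For irreducible graphs that may contain claws, exponentially many generations can be necessary. We also prove a splitter theorem for irreducible twin-free claw-free graphs with any number of simplicial vertices.
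\end{abstract}

\section{Introduction}

One way to describe a class defined by forbidden induced subgraphs is to fix a small member, generate its extensions order by order, and guess the pattern. Ding, Weber, and Xia \cite{DWX} asked when agreement with the guess up to a prescribed order forces agreement at all orders. They proved three such {\it finite test theorems}. Their candidates are special: up to complementation and bipartite complementation, each member consists of a fixed set of vertices and components of bounded order. In this paper we remove this restriction and determine how long the test has to be.

Our notation follows \cite{DWX}. Thus $H\subseteq G$ means that $H$ is an induced subgraph of $G$, and $H\preceq G$ (``$G$ contains $H$'') means the same up to isomorphism. We write $H+X$ for $G[V(H)\cup X]$. Two vertices with the same closed neighborhood are {\it twins}, and a graph without twins is {\it prime}. A graph $G\ne K_1$ is {\it doubly connected} if $G$ and $\ov G$ are connected. A vertex is {\it simplicial} if its neighbors form a clique. Take disjoint connected graphs $G_1,G_2\neq K_1$ with simplicial vertices $v_1,v_2$. Identifying $v_1$ and $v_2$ gives a {\it simplicial sum}. If both have degree at least two, deleting them and adding all edges between their neighborhoods gives a {\it simplicial join}. A connected graph other than $K_1$ that arises in neither way is {\it irreducible}. We consider three classes:
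\begin{itemize}[nosep]
\item $\PP_0$, the connected prime graphs other than $K_1$;
\item $\PP_1$, the doubly connected prime graphs;
\item $\PP_2$, the irreducible prime claw-free graphs.
\end{itemize}
Given a set $\XX\subseteq\PP_i$ of {\it seeds}, all of order $n$, let $\PP_i(\XX,\FF)$ consist of the $\FF$-free members of $\PP_i$ that contain a seed.

In Section 2, we extend an arbitrary vertex set of a graph in $\PP_i$ to an induced subgraph in $\PP_i$. The main work is for $\PP_2$, where we show that, apart from boundedly many vertices for each given vertex, only paths and squares of paths are needed.

In Section 3, we prove a splitter theorem for $\PP_2$. It was shown in \cite{DWX} that a one-vertex irreducible extension exists when the smaller graph has at most one simplicial vertex, and that a long path between two simplicial vertices is an obstruction in general. We show that it is the only obstruction.

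In Section 4, we prove our main result, Theorem \ref{thm:main}. Suppose the graphs in $\CC$ and $\FF$ have at most $c$ and $f$ vertices, respectively. Then $\PP_i(\XX,\FF)=\PP_i(\XX,\CC)$ as soon as the two classes agree up to order
\[
n+\tfrac23cf+20\max\{c,f\}\quad(i=0,1),\qquad\qquad n+4000cf\quad(i=2).
\]
A candidate that equals $\PP_i(\XX,\FF)$ is necessarily of the form $\PP_i(\XX,\CC)$, so no correct candidate is excluded. The list $\CC$ need not be known, only the bound $c$. For the candidates in Theorems 4.1 and 4.2 of \cite{DWX}, we also reduce the length of the test from $bf+O(1)$ to $f+O(1)$, where $b\ge2$ bounds the order of the repeated components. Our proofs shorten long repetitive pieces of a graph. Brignall, Choi, Jeong, and Oum \cite{BCJO} used a related pumping argument for a different decision problem.

Finally, in Section 5, we show that the constant $\frac23$ is optimal, that the order $cf$ is optimal for $i=2$, and that no polynomial bound survives if claws are allowed in $\PP_2$. We do not determine the optimal constant for $i=2$.

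We end this section with some elementary facts. A {\it hole} is an induced cycle of length at least four. The {\it square} $P_k^2$ has vertices $w_1,\dots,w_k$, with $w_i$ adjacent to $w_j$ when $1\le|i-j|\le2$. We write $\core(G)$ for the set of non-simplicial vertices of $G$.

\begin{observation}\label{obs}
The following hold.
\begin{enumerate}[label=(\arabic*),nosep]
\item Deleting a vertex that has a twin creates no new twins, and preserves connectivity and double connectivity.
\item If $H$ is prime and $H+x$ is not, then $H+x$ has exactly one pair of twins, say $x,x'$. If $z$ is adjacent to exactly one of them, then $H+\{x,z\}$ is prime.
\item A cut vertex of a connected graph $G$ has no twin in $G$ or in $\ov G$. If it has a non-neighbor, then $\ov G$ is connected.
\item Simplicial vertices of a prime graph are pairwise nonadjacent. For $k\ge5$, both $P_k$ and $P_k^2$ are prime. Members of $\PP_2$ have order at least four and minimum degree at least two.
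\end{enumerate}
\end{observation}

\section{Connectivity remediation}

\subsection{Connected and doubly connected graphs}

We first restore primeness, by the argument behind Bondy's theorem on induced subsets \cite{Bondy}.

\begin{lemma}\label{lem:prime}
Let $H\subseteq G$ be prime graphs and $V(H)\subseteq X_0\subseteq V(G)$. There is $X\supseteq X_0$ such that $G[X]$ is prime, $|X-X_0|\le|X_0|-|H|$, and each vertex of $X-X_0$ has a neighbor and a non-neighbor in $X_0$.
\end{lemma}

\pf Start with $X=X_0$. While two vertices of $X_0$ are twins in $G[X]$, add a vertex adjacent to exactly one of them. Each step splits a twin class of $X_0$, and there are at least $|H|$ classes initially. Then delete, one at a time, vertices of $X-X_0$ that have a twin. \qed

A {\it thread} of $J$ is an induced path all of whose vertices have degree two in $J$.

\begin{lemma}\label{lem:tree}
Let $J$ be connected and let $J[X]$ have $k\ge1$ components. Suppose every vertex outside $X$ is a cut vertex. Then $V(J)-X$ consists of at most $2(k-1)$ threads, anticomplete to $X$ and to each other, and at most $5(k-1)$ further vertices.
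\end{lemma}

\pf Contract each component of $J[X]$ to a {\it terminal}, and let $T$ be a spanning tree of the resulting simple graph. The non-terminals are cut vertices of this graph, so all leaves of $T$ are terminals. In particular we may assume $k\ge2$. The terminals and the at most $k-2$ vertices of degree at least three divide $T$ into at most $2k-3$ paths. Remove the first two and last two vertices of each path, and let $w$ be a remaining vertex. If $w$ were incident with an edge $e\notin E(T)$, the cycle of $T+e$ would contain a $T$-neighbor $w'$ of $w$. This $w'$ is a non-terminal of degree two in $T$, so $T+e-w'$ would be connected, a contradiction. Hence the remaining paths are threads as required. At most $k-2+2(2k-3)$ non-terminals were removed. \qed

For double connectivity we use the following consequence of \cite[Theorem 2.2]{DWX}.

\begin{theorem}[\cite{DWX}]\label{thm:remedy}
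Let $G$ be doubly connected and let $G[X]$ be disconnected. If some vertex is complete to $X$, then $X$ lies in a doubly connected induced subgraph of order at most $|X|+4$.
\end{theorem}

\subsection{Irreducible graphs}

A graph $J\supseteq H$ is a {\it $k$-extension} of $H$ if there is a set $Z$ of at most $k$ vertices of $J-H$ such that $J-H-Z$ is anticomplete to $H$ and each of its components is a path or the square of a path. It is {\it thin} if these components are all paths. An $l$-extension of a $k$-extension of $H$ is a $(k+l)$-extension of $H$. Every graph between $H$ and a thin $k$-extension of $H$ is again a thin $k$-extension. Our goal in this subsection is the following.

\begin{theorem}\label{thm:ext}
Let $H\subseteq G$ belong to $\PP_2$ and let $X\subseteq V(G)$. Then $H$ has a $104|X|$-extension $J\in\PP_2$ with $H+X\subseteq J\subseteq G$.
\end{theorem}

A {\it cut} of $G$ is a partition of $V(G)$ into two nonempty sides. Its {\it border} is the set of vertices with a neighbor on the other side. It is a {\it clique cut} if the border is a (possibly empty) clique, and {\it proper} if each side has at least two vertices. Two vertices are {\it tied} in $G$ if no clique cut separates them. This is an equivalence relation, and vertices tied in an induced subgraph of $G$ are tied in $G$.

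\begin{lemma}\label{lem:cut}
Let $G$ be claw-free.
\begin{enumerate}[label=(\arabic*),nosep]
\item If $G$ is connected and $|G|\ge4$, then $G$ is irreducible if and only if it has no proper clique cut.
\item If $G\in\PP_2$, then one side of each clique cut is a single simplicial vertex. The vertices of $\core(G)$ are pairwise tied, and every other vertex has a neighbor in $\core(G)$.
\item The vertices of a hole are pairwise tied. So are the ends of an edge with two nonadjacent common neighbors, and so are the vertices $w_2,\dots,w_{k-1}$ of an induced $P_k^2$.
\item Two adjacent tied vertices lie on a common hole, or are tied in an induced subgraph of order at most five.
\end{enumerate}
\end{lemma}

\pf (1) A simplicial join has a proper clique cut. So does a simplicial sum over $s$ with $|G_2|\ge3$, namely $(V(G_1),V(G_2-s))$. Conversely, take a proper clique cut. If its border has at least two vertices on each side, then $G$ is a simplicial join. Otherwise $G$ has a cut vertex, and being claw-free it is a simplicial sum.

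(2) This follows from (1) and Observation \ref{obs}(4).

(3) A cut that splits a hole has three vertices of the hole in its border. A cut that splits an edge has all common neighbors of its ends in its border. For $P_k^2$, apply this to the edges $w_iw_{i+1}$ with $2\le i\le k-2$.

(4) Let $u,v$ be the vertices. By (3) we may assume that $Q=N[u]\cap N[v]$ is a clique. Delete all edges inside $Q$. Then $u$ and $v$ remain in one component, since otherwise the component of $u$ gives a clique cut separating them. Let $P$ be a shortest $u$--$v$ path in this graph. If no inner vertex of $P$ is in $Q$, then $P$ and $uv$ form a hole. Otherwise let $a,q,b$ be consecutive on $P$, in this order, with $q\in Q$. Then $a,b$ lie outside $Q$ and are nonadjacent. There is no claw at $q$, so each of $u,v$ is adjacent to $a$ or $b$. Hence $P=uaqbv$, and $a,u,q,v,b$ induce $P_5^2$. \qed

\begin{lemma}\label{lem:block}
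Let $J$ be claw-free and let $J[X]$ be prime, with $|X|\ge4$. If $X\subseteq N_J[Y]$ for a set $Y$ of pairwise tied vertices, then some induced subgraph of $J$ containing $X$ belongs to $\PP_2$.
\end{lemma}

\pf Replace $J$ by a minimal induced subgraph that contains $X$ and has such a set $Y$. Then $J$ is connected. Suppose $u,u'$ are twins, with $u'\notin X$. Every clique cut of $J-u'$ extends to one of $J$ by placing $u'$ with $u$. So $J-u'$ contradicts minimality, after replacing $u'$ by $u$ in $Y$ if necessary.

Suppose $(V_1,V_2)$ is a proper clique cut with border $Q$ and $Y\subseteq V_1$. Then $X\cap V_2\subseteq Q$, and two vertices of $X\cap V_2$ would be twins in $J[X]$. Choose $z\in Q\cap V_2$ with $X\cap V_2\subseteq\{z\}$, and let $J'=J[V_1\cup\{z\}]$. Extend any clique cut of $J'$ by placing $V_2$ with $z$. If $z$ was not in the border, the border is unchanged; otherwise the new border lies in $Q$. Thus the vertices of $Y$ are tied in $J'$, again contradicting minimality. \qed

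\begin{lemma}\label{lem:hole}
Let $J\subseteq G$, where $J\in\PP_2$ and $G$ is claw-free. If $y$ and $y_0\in\core(J)$ are distinct vertices of a hole $C$, then they are tied in a thin $11$-extension of $J$ inside $G$.
\end{lemma}

\pf For the two ends of the path $C-y$, let $T_1,T_2$ be the shortest initial segments with $|N[T_j]\cap V(J)|\ge2$. They exist because of $y_0$. The vertices of $T_j$ other than the last lie outside $J$ and together have at most one neighbor in $J$. That neighbor is adjacent to at most four of them, as $G$ is claw-free. So $J^+=J+(V(T_1)\cup V(T_2)\cup\{y\})$ is a thin $11$-extension of $J$.

If $T_1$ and $T_2$ cover $C-y$, we are done by Lemma \ref{lem:cut}(3). Otherwise they are disjoint and anticomplete. Suppose $(V_1,V_2)$ is a clique cut of $J^+$ with $y_0\in V_1$ and $y\in V_2$. By Lemma \ref{lem:cut}(2), $|V_2\cap V(J)|\le1$, so $N[T_j]$ meets $V_1$. Hence $T_j$ contains a border vertex: its first vertex in $V_1$ if there is one, and otherwise a vertex with a neighbor in $V_1$. These two border vertices are nonadjacent, a contradiction. \qed

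\begin{lemma}\label{lem:near}
Let $J\subseteq G$ belong to $\PP_2$ and let $x\notin V(J)$ have a neighbor in $J$. Then $J$ has a $13$-extension $J'\in\PP_2$ with $J+x\subseteq J'\subseteq G$.
\end{lemma}

\pf Suppose first that $J+x$ is prime. Let $X=V(J)\cup\{x\}$ and let $y$ be a neighbor of $x$ in $J$, chosen in $\core(J)$ if possible. If $y\notin\core(J)$, then $y$ has a neighbor in $\core(J)$, which is nonadjacent to $x$. Suppose next that $x$ has a twin $x'$ in $J+x$. Choose $z$ adjacent to exactly one of $x,x'$, call that one $y$, and let $X=V(J)\cup\{x,z\}$.

In both cases $G[X]$ is prime, $y\in\core(G)$, $X-V(J)\subseteq N[y]$, and $N[y]$ contains some $y_0\in\core(J)$. By Lemmas \ref{lem:cut} and \ref{lem:hole}, $y$ and $y_0$ are tied in a thin $11$-extension of $J$. Add $X$ to it and apply Lemma \ref{lem:block} with $Y=\core(J)\cup\{y\}$. \qed

For a vertex far from $J$ we use a theorem of Bruhn and Saito.

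\begin{theorem}[\cite{BS}]\label{thm:BS}
In a claw-free graph, two nonadjacent vertices with no common neighbor lie on a common hole if and only if no clique separates them.
\end{theorem}

The next two lemmas handle a separating clique. The first is close to the analysis of clique cutsets by Chudnovsky and Seymour \cite{CS}; we give a direct proof.

\begin{lemma}\label{lem:layers}
Suppose a clique of $G\in\PP_2$ separates two vertices of $\core(G)$. Then $V(G)$ has a partition into cliques $Q_j$, indexed by consecutive integers, such that $Q_j$ is anticomplete to $Q_k$ whenever $|j-k|\ge2$.
\end{lemma}

\pf Let $(L,Q,R)$ partition $V(G)$, where $|L|\ge2$, $L$ is anticomplete to $R$, and $Q$ is a nonempty clique in which every vertex $q$ has nonempty neighborhoods $L(q)$ in $L$ and $R(q)$ in $R$. We claim that $N(Q)\cap R$ is a clique.

Since there is no claw at $q$, both $L(q)$ and $R(q)$ are cliques, and for each $q'\in Q$ we have $L(q)\subseteq L(q')$ or $R(q)\subseteq R(q')$. Suppose $r\in R(q)$ and $r'\in R(q')$ are distinct and nonadjacent. Then $R(q)$ and $R(q')$ are incomparable, so $L(q)=L(q')$. Every $q''\in Q$ misses $r$ or $r'$, so $L(q)\subseteq L(q'')$. If this inclusion is strict, then $R(q'')\subseteq R(q)\cap R(q')$, and any vertex of $R(q'')$ forms a claw with $q'',r,r'$. So all the sets $L(q'')$ are equal, and $(L,Q\cup R)$ is a proper clique cut. This contradiction proves the claim.

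Now let $Q_0$ be a minimal clique separating the two vertices, and let $L_0,R_0$ be their components in $G-Q_0$. Both have at least two vertices. Each vertex of $Q_0$ has neighbors in both, so by claw-freeness there is no third component. For $j\ge1$ let $Q_j$ and $Q_{-j}$ be the vertices of $R_0$ and $L_0$, respectively, at distance $j$ from $Q_0$. Suppose $j\ge0$, $Q_j$ is a clique, and $Q_{j+1}\ne\emptyset$. The claim with $R=\bigcup_{k>j}Q_k$ and $Q=N(R)$ shows that $Q_{j+1}$ is a clique. The other direction is symmetric. \qed

\begin{lemma}\label{lem:square}
Let $G\in\PP_2$ have a partition as in Lemma \ref{lem:layers}. Let $J\subseteq G$ be connected and let $\mathrm{dist}(x,J)\ge9$. Then $G-J$ has an induced $P_m^2$ on $w_1,\dots,w_m$, anticomplete to $J$, with $m\ge5$, $\mathrm{dist}(x,w_1)\le3$, and $\mathrm{dist}(w_m,J)=2$.
\end{lemma}

\pf Write $u<v$ if $u,v$ are nonadjacent and $u$ lies in an earlier clique than $v$. This is a partial order, and distinct vertices are adjacent exactly when they are incomparable. Let $U(v)=\{z:v<z\}$ and $D(v)=\{z:z<v\}$. We use the following standard property of such orders (see \cite{Sk}):
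\begin{equation}\label{eq:nest}
D(p)\subseteq D(q)\quad\text{or}\quad U(p)\subseteq U(q)\qquad\text{for all }p,q.
\end{equation}
Indeed, if $d<p<e$ with $d\not<q$ and $q\not<e$, then $q,d,p,e$ form a claw.

\smallskip
\noindent{\bf Claim 1.} {\it If $v$ is neither minimal nor maximal, then there are $a,b$ with $U(a)\supsetneq U(v)$, $U(v)\not\subseteq U(b)$, and $a\not<b$.}

Suppose not. Fix $a_0<v$, and let $Z$ be the intersection of all sets $U(a)$ that strictly contain $U(v)$; one of them is $U(a_0)$. Every $b\notin Z$ satisfies $U(b)\supseteq U(v)$, and hence $U(b)=U(v)$ or $U(b)\supseteq Z$. As $Z$ is closed upward, the edges leaving $Z$ are exactly all pairs between $A=\{b\notin Z:U(b)=U(v)\}$ and $B=Z-U(v)$. Now $U(v)\ne\emptyset$ and $a_0\notin Z\cup A$. By connectivity, some vertex of $B$ has a neighbor in $U(v)$, and some vertex of $A$ has a neighbor outside $Z\cup A$. By claw-freeness $A$ and $B$ are cliques. So $Z$ is a side of a proper clique cut, a contradiction.

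\smallskip
Call a sequence $w_1,\dots,w_k$ with $k\ge5$ {\it good} if $w_i<w_{i+3}$ and $w_i\not<w_{i+2}$ whenever the indices exist.

\smallskip
\noindent{\bf Claim 2.} {\it If a good sequence has $w_{k-2}$ neither minimal nor maximal, then there is a good sequence of length $k+1$ with the same first term.}

Denote $w_{k-6},\dots,w_{k-1}$ by $r,s,t,u,v,w$. Conditions involving $r$ or $s$ are ignored when these do not exist. It suffices to find a triple $(u',v',w')$ with
\[
r<u',\quad s\not<u',\quad s<v',\quad t\not<v',\quad t<w',\quad u'\not<w',\quad U(u')\not\subseteq U(v')\not\subseteq U(w').
\]
Indeed, we can then follow $w_1,\dots,w_{k-4}$ by $u',v',w'$, an element of $U(u')-U(v')$, and an element of $U(v')-U(w')$.

Note that $w_k\in U(u)-U(v)$. Also $t\in D(w)-D(v)$, so $U(w)\subseteq U(v)$ by (\ref{eq:nest}). If this inclusion is strict, take $(u,v,w)$. So assume $U(w)=U(v)$, and take $a,b$ from Claim 1. By (\ref{eq:nest}), $D(w)\subseteq D(b)$, so $t<b$. If $u\not<b$, take $(u,v,b)$. Otherwise $U(u)\not\subseteq U(a)\not\subseteq U(v)$, so $D(u)\subseteq D(a)\subseteq D(v)$. This gives $r<a$ and $t\not<a$. Take $(u,a,w)$ if $s<a$, and $(a,v,b)$ otherwise. This proves Claim 2.

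\smallskip
By transitivity, of two disjoint anticomplete connected sets, one lies entirely below the other. Reversing the order if necessary, assume that $x$ is below $J$. Let $y$ be at distance two from $x$ on a shortest path to $J$. Then $x<y$ and $y$ is below $J$. Apply Claim 1 to $y$. The terms $a,y,b$, followed by an element of $U(a)-U(y)$ and one of $U(y)-U(b)$, form a good sequence. Since $D(y)\subseteq D(b)$, we have $x<b$ and $a\not<y$. Hence $b$ is not minimal and $a$ is adjacent to $y$. In longer good sequences $w_{k-2}$ is never minimal. Good sequences have bounded length, so repeated use of Claim 2 gives one with $w_1=a$ and $w_{k-2}$ maximal.

By (\ref{eq:nest}), $D(w_1)\subseteq\dots\subseteq D(w_{k-2})$. So for $i\le k-4$ and $i\le j\le k-2$, we have $w_j\not<w_i$, and $w_i<w_j$ if and only if $j\ge i+3$. Thus consecutive terms of $y,w_1,\dots,w_{k-4},w_{k-2}$ are equal or adjacent. The last term is not below $J$, so some term is within distance one of $J$. Hence there is a least $m\le k-4$ with $\mathrm{dist}(w_m,J)\le2$. As $\mathrm{dist}(w_1,J)\ge6$, we have $m\ge5$ and $\mathrm{dist}(w_m,J)=2$. For $i<j\le m$, one of $w_{i+3},w_{j-3}$ lies among the first $m$ terms and distinguishes $w_i$ from $w_j$. So $w_1,\dots,w_m$ are distinct and induce $P_m^2$. \qed

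\noindent{\bf Proof of Theorem \ref{thm:ext}.} It suffices to show that, for $J\in\PP_2$ inside $G$, any one vertex $x$ lies in a $104$-extension of $J$ that belongs to $\PP_2$. If $\mathrm{dist}(x,J)\le8$, apply Lemma \ref{lem:near} at most eight times. Otherwise choose $y\in N[x]\cap\core(G)$ and $y_0\in\core(J)$. If a hole contains both, apply Lemma \ref{lem:hole}, add $x$, and apply Lemma \ref{lem:block} to $V(J)\cup\{x\}$.

By Theorem \ref{thm:BS} we may now assume that $G$ has a partition as in Lemma \ref{lem:layers}. A hole has no clique cutset, so each hole lies in two consecutive cliques and has length four. Take $W=\{w_1,\dots,w_m\}$ from Lemma \ref{lem:square}. A shortest path from $w_{m-1}$ to $\core(J)$ has at most four edges, and its vertices lie in $\core(G)$. By Lemma \ref{lem:cut}, adding at most $3+4\cdot3=15$ vertices to $J+W$ makes $\core(J)\cup\{w_2,\dots,w_{m-1}\}$ pairwise tied. Lemma \ref{lem:block}, applied to $V(J)\cup W$, gives a $15$-extension of $J$ in $\PP_2$ that contains $w_1$. At most three applications of Lemma \ref{lem:near} now reach $x$. \qed

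\section{A splitter theorem}

An {\it $H$-add} is a graph $H+v$ in which the new vertex $v$ has a neighbor. An {\it $H$-ear} is obtained from $H$ by joining two distinct simplicial vertices by a path of length at least two whose inner vertices are new.

\begin{theorem}\label{thm:split}
Let $H\preceq G$ belong to $\PP_2$. There is a sequence $H\cong G_0,G_1,\dots,G_k\cong G$ in $\PP_2$ in which each $G_j$ with $j\ge1$ is a $G_{j-1}$-add or a $G_{j-1}$-ear.
\end{theorem}

Part (1) of the next lemma also follows from \cite[Lemma 3.8]{DWX}.

\begin{lemma}\label{lem:add}
Let $H\in\PP_2$.
\begin{enumerate}[label=(\arabic*),nosep]
\item A prime claw-free $H$-add $H+v$ belongs to $\PP_2$ unless $v$ has exactly one neighbor, in which case that neighbor is simplicial in $H$.
\item Every $H$-ear belongs to $\PP_2$.
\end{enumerate}
\end{lemma}

\pf (1) By Lemma \ref{lem:cut}(2), a proper clique cut of $H+v$ has a side $\{s,v\}$. If $d(v)\ge2$, both $s$ and $v$ lie in the border and are twins. The last assertion follows from claw-freeness.

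(2) An $H$-ear is clearly prime and claw-free. The new path lies on a hole that meets $\core(H)$. So the side of a clique cut that avoids $\core(H)$ lies in $H$, and is a single vertex. \qed

\noindent{\bf Proof of Theorem \ref{thm:split}.} Assume $|H|<|G|$. It suffices to show that $G$ contains an $H$-ear or an $H$-add in $\PP_2$. Suppose it does not. What follows applies to every copy of $H$ in $G$.

We first show that no $x\notin V(H)$ is a twin in $H+x$ of some $y\in\core(H)$. The argument adapts \cite[Lemma 3.3]{DWX}. Suppose there are such $x,y$. Exchanging them if necessary, choose $z$ adjacent to $x$ and not to $y$. We work in the prime graph $G^*=H+\{x,z\}$, where $d(z)\ge2$ by claw-freeness. Put $v_0=x$, $v_1=z$, $v_2=y$. If $G^*-v_{j-1}-v_j\cong H$ and $G^*-v_j$ is not prime, let $v_{j+1}$ be the twin of $v_{j-1}$ in $G^*-v_j$. Then $G^*-v_j-v_{j+1}\cong H$, and $N[v_{j+1}]$ differs from $N[v_{j-1}]$ exactly in $v_j$. So $v_jv_{j+1}$ is an edge exactly when $j$ is even, and
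\[
N[v_0]\supsetneq N[v_2]\supsetneq\cdots,\qquad N[v_1]\subsetneq N[v_3]\subsetneq\cdots.
\]
Thus the process stops at some $j\ge2$ with $G^*-v_j$ prime. If $j$ is even, then $v_{j-1}$ is nonadjacent to $v_j$ and has degree at least $d(z)$. If $j$ is odd, then $v_{j-1}\in N[y]-x$ is a vertex of $H$ adjacent to $x$, so it has degree at least three. In both cases $G^*-v_j$ is an $H$-add in $\PP_2$ by Lemma \ref{lem:add}, a contradiction.

Consequently every vertex of $G-H$ with a neighbor in $H$ has neighborhood $\{s\}$ or $N_H[s]$ in $H$, for a unique simplicial vertex $s$ of $H$. We say that it {\it belongs to} $s$.

Suppose a path $P$ of $G-H$ has ends belonging to different vertices $s,t$. Choose the copy $H$ and the path $P$ to minimize $|P|$. If an end $a$ had neighborhood $N_H[s]$, then $H-s+a$ and $P-a$ would be a better choice. So each end has one neighbor in $H$, and $H+V(P)$ is an $H$-ear, a contradiction.

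Choose $s$ to which some vertex belongs. Let $V_2$ consist of $s$ and all components of $G-H$ that contain such a vertex. The border of $(V(G)-V_2,V_2)$ consists of $N_H[s]$ and the vertices with neighborhood $N_H[s]$ in $H$. This cut is proper, so two of the latter, $a$ and $a'$, are nonadjacent. Then $a'$ has neighbors in the copy $H-s+a$, but none of them is simplicial there. This is a contradiction. \qed

\section{Finite test theorems}

Let $c,f\ge4$, and let $\CC$ and $\FF$ be sets of graphs of order at most $c$ and $f$, respectively. Their members need not be prime or connected. Let $\XX\subseteq\PP_i$ consist of graphs of order $n$, and put
\[
p_0=p_1=\lfloor 2cf/3\rfloor+20\max\{c,f\},\qquad p_2=4000cf.
\]
The following is our main result.

\begin{theorem}\label{thm:main}
Let $i\in\{0,1,2\}$. If $\PP_i(\XX,\FF)$ and $\PP_i(\XX,\CC)$ have the same members of order at most $n+p_i$, then they are equal.
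\end{theorem}

The class $\PP_i(\XX,\FF)$ can be generated order by order, using \cite[Theorems 3.2 and 3.6]{DWX} for $i=0,1$ and Theorem \ref{thm:split} for $i=2$. The theorem can also be stated for the operations of \cite{DWX}. An {\it add$_0$} is any add. In an {\it add$_1$} the new vertex must also have a non-neighbor. In an {\it $H$-add$_2$} it must have degree at least two, unless $H$ has two or more simplicial vertices. Let $\padd_i^k(\XX,\FF)$ be the set of graphs obtained from a member of $\XX$ by $k$ successive add$_i$ operations whose results are all prime and $\FF$-free. For a class $\cS$, let $\cS_m$ denote its members of order $m$. Graphs are always compared up to ordinary isomorphism.

\begin{corollary}\label{cor:padd}
Let $\cS=\PP_i(\XX,\CC)$, where the seeds are $(\CC\cup\FF)$-free. If $i\ge1$, assume that all $\FF$-free graphs are claw-free. If $\padd_i^k(\cS_n,\FF)=\cS_{n+k}$ for $1\le k\le p_i+1$, then the same holds for all $k\ge1$.
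\end{corollary}

Now let $\mathcal A,\mathcal B$ be finite sets of graphs that contain a fixed vertex set $R$. The class $\sigma(\mathcal A,\mathcal B)$ of \cite{DWX} consists of the graphs $G$ in which the components of $G-R$, each taken together with $R$, are copies (fixing $R$) of one or more members of $\mathcal B$ and at most one member of $\mathcal A$, and no two one-vertex components have the same neighbors. Theorems 4.1 and 4.2 of \cite{DWX} give the conclusion below under inequalities that include $n+p\ge bf$, where $b=\max_{B\in\mathcal B}|B-R|\ge2$.

\begin{corollary}\label{cor:sigma}
Let $\cS$ consist of the complements of the graphs in $\sigma(\mathcal A,\mathcal B)$, let $n\ge1$, and let $i\in\{0,2\}$. There is a constant $K=K(\mathcal A,\mathcal B,n)$ with the following property. Let the members of $\FF$ be prime and let $p\ge f+K$. If $i=0$, assume that the graphs in $\cS_{n+1}$ are connected. If $i=2$, assume that $\FF$ contains the claw and the graphs in $\cS_{n+1},\dots,\cS_{n+p}$ are irreducible. If $\padd_i^k(\cS_n,\FF)=\cS_{n+k}$ for $1\le k\le p$, then the same holds for all $k\ge1$.
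\end{corollary}

The coefficient of $f$ is best possible, since forbidding one more graph of order $f$ has no effect on smaller graphs. We do not estimate $K$, and for small $f$ the explicit bounds of \cite{DWX} may be better. The third test in \cite{DWX}, Theorem 4.7, already has length $f+O(1)$ for its special candidates.

Write $G'\preceq_fG$ if $G$ contains every induced subgraph of $G'$ of order at most $f$. This relation is transitive, and $G'$ is $\FF$-free whenever $G$ is. All three results rest on the next two lemmas.

\begin{lemma}\label{lem:small01}
Let $i\in\{0,1\}$, let $H\preceq G$ belong to $\PP_i$, and let $B\preceq G$ with $|B|\le c$. There is $G'\in\PP_i$ that contains $H$ and $B$ and satisfies $G'\preceq_fG$ and $|G'|\le|H|+\frac23cf+20c$.
\end{lemma}

\pf Replace $G$ by a smallest $G'\in\PP_i$ with $H,B\preceq G'\preceq_fG$. We may assume $|G|>|H|+20c$. Fix copies of $H$ and $B$, and apply Lemma \ref{lem:prime} to $V(H)\cup V(B)$ to obtain $X$ with $|X|\le|H|+2c$. By minimality $G[X]\notin\PP_i$. So $\wt G[X]$ is disconnected, where the tilde denotes the identity or, only if $i=1$, complementation. This graph has at most $c+1$ components.

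Let $J$ be a minimal connected induced subgraph of $\wt G$ containing $X$. Its vertices outside $X$ are cut vertices, so $\wt J$ is prime by Observation \ref{obs}(3). If $i=1$ and $\ov J$ is disconnected, then such a vertex is complete to $X$. Applying Theorem \ref{thm:remedy} to $\wt G$, and then deleting twins outside $X$ from the corresponding subgraph of $G$, contradicts minimality. Hence $\wt J\in\PP_i$, and so $J=\wt G$.

Apply Lemma \ref{lem:tree}. There are at most $2c$ threads, and at most $|H|+7c$ vertices lie outside them. A thread with $L$ vertices contains at least $(L-3)/5$ disjoint, pairwise anticomplete copies of $P_4$. Since $|G|\ge|H|+20c\ge|H|+18c+5$, the threads contain $c+1$ such copies in total.

Let $B_1$ be the union of the components of $\wt B$ of order at least three. Apply Lemma \ref{lem:prime} inside $G[X]$ to $V(H)\cup V(B_1)$, obtaining $X_1\subseteq X$. Then $\wt G[X_1]$ has at most $c/3+1$ components. As in \cite[Theorem 2.1]{DWX}, the other components of $\wt B$ can be moved into paths.

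\smallskip
\noindent{\bf Claim.} {\it Let $M$ be connected. Suppose $Y\subseteq M$ is the disjoint union of $\wt G[X_1]$ and $c$ copies of $P_4$ whose vertices have degree at most two in $M$. Then $\wt M$ has an induced subgraph in $\PP_i$ that contains $H$ and $B$.}

Indeed, $\wt Y$ is prime and contains $H$ and $B$. Take a minimal connected induced subgraph of $M$ containing $Y$. Its vertices outside $Y$ are cut vertices, and they are nonadjacent to the inner vertices of the copies of $P_4$. The claim follows from Observation \ref{obs}(3).

\smallskip
If some $v\notin X_1$ is not a cut vertex of $\wt G$, the claim with $M=\wt G-v$ contradicts minimality. So Lemma \ref{lem:tree} applies to $\wt G$ and $X_1$. Suppose one of the resulting threads has at least $f+2$ vertices, and let $M$ be obtained by contracting one of its edges. Any $f$ vertices of $M$ miss a vertex of the shortened thread, so $M\preceq_f\wt G$. As $|M|\ge|H|+20c$, the count above finds $c$ copies of $P_4$ in its threads, and the claim again contradicts minimality. Therefore
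\[
|G|\le|H|+2c+\tfrac53c+\tfrac23c(f+1)\le|H|+\tfrac23cf+20c,
\]
as required. \qed

\begin{lemma}\label{lem:small2}
Let $H\subseteq G$ belong to $\PP_2$ and let $X\subseteq V(G)$. There is $G'\in\PP_2$ with $H+X\subseteq G'$ and $|G'|\le|H|+4000|X|f$ such that, for every set $Y$ of at most $f$ vertices of $G'$, the graph $G'[V(H)\cup X\cup Y]$ has an induced embedding in $G$ that fixes $V(H)\cup X$ pointwise. In particular $G'\preceq_fG$.
\end{lemma}

\pf Let $m=|X|$. Take $J$ from Theorem \ref{thm:ext}, with its set $Z$, and let $W=J-H-Z$. Mark the vertices of $W$ that lie in $X$ or have a neighbor in $Z$. Since $W$ is $3$-colorable and $J$ is claw-free, each vertex of $Z$ has at most six neighbors in $W$. So at most $625m$ vertices are marked. List each component of $W$ in its natural order, and call a maximal interval of unmarked vertices a {\it run}. Every component has a marked vertex, so there are at most $1250m$ runs.

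If a run has at least $2f+3$ vertices, drop a middle vertex from its list, and make the component the path or the square on the shorter list, as it was before. Let $J'$ be the result. Any $f$ vertices miss two consecutive vertices of the shortened run. Deleting these two from $J'$ gives the same graph as deleting three consecutive vertices of the run from $J$. This yields the required embeddings. As $f\ge4$, it also shows that $J'$ is claw-free.

Vertices outside the run keep their neighborhoods. A vertex of the run has all its neighbors in its own component, which is prime. So $J'$ is prime, and it is clearly connected. Suppose it has a proper clique cut. The border meets the run within three consecutive positions, and the run has at least ten vertices. So four consecutive vertices of the run avoid the border, and they lie on one side. Inserting a vertex in the middle of these four gives a copy of $J$ with a proper clique cut, a contradiction. Hence $J'\in\PP_2$.

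Repeat until every run has at most $2f+2$ vertices. The order is then at most $|H|+729m+1250m(2f+2)\le|H|+4000mf$. \qed

\noindent{\bf Proof of Theorem \ref{thm:main}.} Suppose $G\in\PP_i(\XX,\FF)$ contains some $B\in\CC$. Let $H$ be a seed in $G$, and apply Lemma \ref{lem:small01}, or Lemma \ref{lem:small2} with $X=V(B)$. We obtain a member of $\PP_i(\XX,\FF)$ of order at most $n+p_i$ that contains $B$, a contradiction. The reverse inclusion is symmetric. \qed

\noindent{\bf Proof of Corollary \ref{cor:padd}.} Call a graph {\it generated} if it lies in $\padd_i^k(\XX,\FF)$ for some $k\ge1$. By \cite[Theorems 3.2, 3.6, and 3.11]{DWX}, every member of $\PP_i(\XX,\FF)$ of order greater than $n$ is generated, with one exception: for $i=1$ we must exclude the graphs $T_m$, the complements of the half graphs of order $2m+2$. The members of $\PP_1$ contained in $T_m$ are $T_1,\dots,T_m$, all of even order. So for $i=1$ no $T_m$ contains a generated graph. Moreover $\cS$ has no $T_m$ of order greater than $n$, since it would then have one of order $n+2$. Thus the exception does not arise below.

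Suppose $G\in\cS$ contains some $F\in\FF$. Lemma \ref{lem:small01} or \ref{lem:small2}, with $c$ and $f$ exchanged, gives such a $G$ of order at most $n+p_i$, which is impossible. Hence every member of $\cS$ of order greater than $n$ is generated.

Conversely, let $G=G_1+v$ be a smallest generated graph outside $\cS$, where $G_1\in\cS$. If $G\in\PP_i$, then it contains some $B\in\CC$. Apply Lemma \ref{lem:small01} or \ref{lem:small2} to $B$ and a generated graph $H\subseteq G$ of order $n+1$. The result is generated, contains $B$, and has order at most $n+1+p_i$, a contradiction.

So $G\notin\PP_i$, which forces $i=2$. By Lemma \ref{lem:add}, $v$ has a single neighbor $s$, which is simplicial in $G_1$. By the definition of add$_2$, $G_1$ has another simplicial vertex $s'$. Apply Lemma \ref{lem:small2} to $G_1$, a seed, and $X=\{s,s'\}$. In the resulting $G'$ both $s$ and $s'$ are simplicial, and attaching $v$ to $s$ gives $G'+v\preceq_fG$. Thus $G'+v$ is generated and reducible, and has order at most $n+p_2$, a contradiction. \qed

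\noindent{\bf Proof of Corollary \ref{cor:sigma}.} Here ``bounded'' means bounded in terms of $\mathcal A,\mathcal B,n$. Take $\XX=\cS_{n+1}$ as seeds; the hypotheses make them $\FF$-free members of $\PP_i$. The induced subgraphs of members of $\cS$ form a hereditary class of bounded shrub-depth. By \cite[Section 3.4]{GHNOO}, such a class consists of the $\CC$-free graphs for some finite $\CC$. Let $\cS^*=\PP_i(\XX,\CC)$.

Suppose $\cS^*\ne\bigcup_{m>n}\cS_m$. Fix $G$ in the symmetric difference and $G_1\in\cS$ containing $G$, independently of $\FF$, and take $K\ge|G_1|$. Then the hypotheses can never hold. Indeed, under them $G\in\cS$ would be generated and belong to $\cS^*$, while $G\in\cS^*$ would be $\FF$-free along with $G_1$, hence generated, hence in $\cS$.

So assume equality. We repeat the proof of Corollary \ref{cor:padd} with better bounds. If $G\in\cS$, then $G-R$ consists of bounded {\it parts} that are pairwise complete and have connected complements. Hence induced paths in $G$, and in its adds, have bounded length. By Lemmas \ref{lem:prime} and \ref{lem:tree}, or by Theorem \ref{thm:ext}, if such a graph is in $\PP_i$, then a seed and any bounded vertex set lie in a bounded induced subgraph in $\PP_i$. This replaces the last two uses of Lemmas \ref{lem:small01} and \ref{lem:small2}.

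For the first use, let $G\in\cS^*$ contain $F\in\FF$. Unless $|G|$ is bounded, two parts have at least two vertices each, and their union contains a hole $C$ of length four. Choose a bounded $J_0\in\PP_i$ inside $G$ that contains a seed, $R$, and both parts. Every vertex outside $J_0$ is complete to $C$. Let $J=J_0+V(F)$, and let $X$ consist of one vertex from each twin class of $J$. Then $J[X]$ is connected and prime, and it contains the seed and $F$, because these are prime. If $i=2$, the vertices of $\core(J_0)\cup V(J-J_0)$ are tied in $J$ by Lemma \ref{lem:cut}, so Lemma \ref{lem:block} applies to $X$. In both cases a member of $\cS$ of order between $n+1$ and $|J_0|+f$ contains $F$. For large $K$ this is a contradiction. \qed

\section{Lower bounds}

For a graph $G_0$, let $\CC_\ell(G_0)$ be the set of graphs of order at most $\ell$ that $G_0$ does not contain. Thus $G$ is $\CC_\ell(G_0)$-free if and only if $G\preceq_\ell G_0$.

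\begin{theorem}\label{thm:lower}
Let $c,f\ge7$, $\ell=\min\{c,f\}$, and $t=\lfloor\max\{c,f\}/3\rfloor$. For each $i$ there are $\XX,\CC,\FF$ as in Section 4, with $n\le5$, such that $\PP_i(\XX,\FF)\ne\PP_i(\XX,\CC)$, but the two classes agree at all orders less than $(2t-3)(\ell-4)$ if $i\in\{0,1\}$, and less than $t\ell/2$ if $i=2$.
\end{theorem}

\pf We choose $G_0\in\PP_i$ containing the seed and $tK_3$, and use the lists $\CC_\ell(G_0)$ and $\CC_\ell(G_0)\cup\{tK_3\}$. It suffices to bound from below the order of a minimal connected graph $G\preceq_\ell G_0$ that contains $tK_3$.

For $i\in\{0,1\}$ the seed is $P_4$. Take a tree with $t$ leaves whose other vertices are cubic, and replace each edge by a path of length $2\ell$. At each leaf $u$ attach a triangle $uu'u''$, and attach a new leaf to $u'$. This is $G_0$. The graph $G$ has maximum degree three and, by minimality, no leaf. Suppose two cubic vertices of $G$ are within distance $\ell-5$. A shortest path between them, together with their neighbors, embeds in $G_0$. So they are adjacent and lie in an induced triangle with two pendant vertices. In $G$ both pendant vertices have a further neighbor. This gives a graph of order at most seven that $G_0$ does not contain, a contradiction.

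Hence cubic vertices of $G$ are at distance at least $\ell-4$, and each of the $t$ triangles has exactly one. A minimal subtree of $G$ containing these $t$ vertices has them as its leaves. It consists of $2t-3$ edge-disjoint paths between cubic vertices of $G$. So $|G|\ge(2t-3)(\ell-4)$.

For $i=2$ the seed is $P_5^2$. Add a long ear. On it choose $t$ edges at distance more than $\ell$ from each other and from the seed, and for each add a vertex adjacent to its two ends. The result $G_0$ is in $\PP_2$ by Lemma \ref{lem:add}. Any two of the $t$ triangles of $G$ are at distance at least $\ell-4$, since otherwise they embed in $G_0$ together with a shortest path between them. So their neighborhoods of radius $\lfloor(\ell-5)/2\rfloor$ are disjoint, and each has at least $\ell/2$ vertices. \qed

Theorems \ref{thm:main} and \ref{thm:lower} show that the best possible value of $p_i$ is $\frac23cf+O(c+f)$ for $i=0,1$, and $\Theta(cf)$ for $i=2$. Our last result shows that claw-freeness cannot be dropped from the case $i=2$: the lists $\CC$ and $\CC\cup\{C_7\}$ below first disagree at exponential order.

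\begin{theorem}\label{thm:exp}
There are an irreducible prime graph $H$ and a constant $K$ with the following property. For every $k\ge1$ there is a set $\CC$ of graphs of order at most $20k+K$ such that irreducible prime $\CC$-free graphs containing $H$ and $C_7$ exist, and all have order at least $2^k$.
\end{theorem}

\pf Let $a_1\cdots a_N$ be the concatenation of the words $23w$ over all $w\in\{0,1\}^k$. Let $G_0$ be a chain of cycles $D_0,\dots,D_{N+1}$, where $D_0=C_5$, $D_{N+1}=C_7$, and $|D_j|=2a_j+4$ otherwise. The cycles $D_j$ and $D_{j+1}$ share one vertex $v_j$, and $v_{j-1},v_j$ are opposite on $D_j$ for $1\le j\le N$. This graph has no triangle and no cut vertex of degree two, so it is prime and irreducible. The same holds for $H=D_0\cup D_1$. Put $\CC=\CC_{20k+K}(G_0)$ with $K$ large.

For $1\le j\le N$, let $W_j$ be the union of the last $2k+4$ cycles among $D_0,\dots,D_j$, or of all of them if there are fewer. It includes $D_0$ or the cycles of a whole word $23w$. Such a word occurs only once, and never reversed. So every embedding of $W_j$ in $G_0$ maps each cycle onto itself and fixes $v_j$.

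Let $G$ be irreducible and $\CC$-free, and contain $H$ and $C_7$. We show by induction on $j\le N$ that $D_0\cup\dots\cup D_j$ has a copy in $G$ in which only $v_j$ has outside neighbors. For $j=1$, embed $H$ together with any neighbor in $G_0$. Assume the statement for some $j<N$, and let $Y$ be the set of outside vertices within distance ten of $v_j$. Since $G$ has maximum degree at most four, $|Y|$ is bounded by an absolute constant. So $W_j+Y$ embeds in $G_0$, and we identify $Y$ with its image, which lies beyond $v_j$. All neighbors in $G$ of the vertices of $Y\cap V(D_{j+1})$ lie in $Y\cup\{v_j\}$. As $G$ is connected and contains $C_7$, the set $Y\cup\{v_j\}$ includes one of the two $v_j$--$v_{j+1}$ paths of $D_{j+1}$. It includes the other as well, since otherwise an inner vertex of the first is a cut vertex of degree two, and $G$ is a simplicial sum. This completes the induction. Hence $|G|\ge N\ge2^k$. \qed

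\begin{thebibliography}{9}
\bibitem{Bondy} J. A. Bondy, Induced subsets, {\it J. Combin. Theory Ser. B} 12 (1972), 201--202.
\bibitem{BCJO} R. Brignall, H. Choi, J. Jeong, and S. Oum, Deciding whether there are infinitely many prime graphs with forbidden induced subgraphs, arXiv:1607.06864.
\bibitem{BS} H. Bruhn and A. Saito, Clique or hole in claw-free graphs, {\it J. Combin. Theory Ser. B} 102 (2012), 1--13.
\bibitem{CS} M. Chudnovsky and P. Seymour, Claw-free graphs. III. Circular interval graphs, {\it J. Combin. Theory Ser. B} 98 (2008), 812--834.
\bibitem{DWX} G. Ding, J. Weber, and W. Xia, On extending induced subgraphs, arXiv:2610.17598.
\bibitem{GHNOO} R. Ganian, P. Hlin\v en\'y, J. Ne\v set\v ril, J. Obdr\v z\'alek, and P. Ossona de Mendez, Shrub-depth: capturing height of dense graphs, {\it Log. Methods Comput. Sci.} 15(1) (2019), paper 7.
\bibitem{Sk} M. Skandera, A characterization of $(3+1)$-free posets, {\it J. Combin. Theory Ser. A} 93 (2001), 231--241.
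\end{thebibliography}

\end{document}
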